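\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\supp}{\mathsf{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\title{A Three-Term Expansion for the Support Size of the Capacity-Achieving Distribution of the Amplitude-Constrained Poisson Noise Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of the Poisson noise channel with amplitude constraint $\sfA$ is attained by an input with finitely many mass points. Dytso, Barletta, and Shamai placed their number between the orders $\sqrt{\sfA}$ and $\sfA\log^2\sfA$. Fan, Zou, Gao, Chen, and Wang recently found its leading term, with an error $o(\sfA^{2/3})$. We prove that, for every fixed dark current $\lambda\ge0$, the number of mass points is
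\[
\Big(\frac{81}{128\pi^2}\Big)^{1/3}\sfA^{2/3}+\Big(\frac{9}{32\pi^4}\Big)^{1/3}\sfA^{1/3}+a_3(\lambda)\,\sfA^{1/6}+o(\sfA^{1/6})
\]
for some constant $a_3(\lambda)$. Outside a short central window, we also determine each gap and each probability in the bulk of the support with relative error $O(\sfA^{-1/2})$. The proof factors the slack in the optimality condition into an amplitude and a phase, and derives a differential equation for the phase.
\end{abstract}

\section{Introduction}

The discrete-time Poisson channel with dark current $\lambda\ge0$ has the transition law
\begin{equation}
P_{Y|X}(y|x)=\frac{(x+\lambda)^y}{y!}\,\rme^{-(x+\lambda)},\qquad x\ge0,\ y\in\mathbb N_0 .
\end{equation}
Under the constraint $0\le X\le\sfA$, its capacity $C(\sfA)=\max I(X;Y)$ is attained by a unique distribution $P_{X^\star}$. We study the support of $P_{X^\star}$ when $\lambda$ is fixed and $\sfA\to\infty$. The case $\lambda=0$ is the setting of \cite{DBS}.

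\subsection{Contributions and Paper Outline}

The rest of this section reviews earlier work, fixes notation, and collects our tools. Section~\ref{sec:main} states the main results: a three-term expansion of the support size, an estimate for the number of points below any level, and formulas for individual gaps and probabilities. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} lists open questions. Two preparatory lemmas are proved in the appendices.

\subsection{Prior Work}

Shamai \cite{Shamai} proved that $P_{X^\star}$ is unique and finitely supported. For $\lambda=0$, McEliece, Rodemich, and Rubin \cite{MRR} showed that at most one mass point lies in $(0,1)$. Also for $\lambda=0$, Dytso, Barletta, and Shamai \cite{DBS} bounded the support size between $\Omega(\sqrt\sfA)$ and $O(\sfA\log^2\sfA)$, and the upper bound was lowered to $O(\sfA)$ in \cite{BDS}.

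For the Gaussian channel, Abbott and Machta \cite{AM} argued heuristically that the support size grows as the $4/3$ power of the amplitude. Firdaus, Barletta, and Dytso \cite{FBD} proved a lower bound of that order. The leading term was established independently by Fan, Zou, Gao, and Wang \cite{FanG} and by Li \cite{Li}.

The closest work is that of Fan, Zou, Gao, Chen, and Wang \cite{FanP}. Their Theorem~1.9 gives $|\supp(P_{X^\star})|\sim(81/(128\pi^2))^{1/3}\sfA^{2/3}$ for the Poisson channel, together with the limiting density of the points and mean-square convergence of the rescaled gaps and masses. The counting laws in \cite{FanG,Li,FanP} are stated without a rate. To our knowledge, no lower-order term was known for either channel.

\subsection{Notation}

Logarithms are natural, $\sfD(\cdot\|\cdot)$ is the relative entropy, $\mathcal P(x)$ is the Poisson law of mean $x$, and $\phi_v$ is the centered Gaussian density of variance $v$. We describe an input $x$ by $s=2\sqrt{x+\lambda}$ and put
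\[
L=2\sqrt{\sfA+\lambda},\qquad t_y=2\sqrt y,\qquad d(s)=\max\{0,\min(s,L-s)\}.
\]
We call $d(s)$ the \emph{depth} of $s$. For an analytic function $f$, the reflections in the lines $\bbR$ and $\bbR+i$ are
\[
f^\dagger(z)=\overline{f(\bar z)},\qquad f^\#(z)=\overline{f(\bar z+2i)}.
\]
We use the strips $S_0=\{|\Im\zeta|<1/2\}$ and $S_1=\{0<\Im\zeta<2\}$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. The letter $c$ denotes positive constants. Constants may depend on $\lambda$ but not on $\sfA$, which is assumed large.

\subsection{Overview of the Key Tools}

\paragraph{An Exact Heat Kernel} For complex $z$, let
\[
W_z(y)=\frac{(z^2/4)^y}{y!}\rme^{-z^2/4},\qquad Tf(z)=\sum_{y\ge0}W_z(y)f(y),\qquad J(y)=\int_0^\infty W_s(y)\,{\rm d}s=\frac{\Gamma(y+\frac12)}{y!}.
\]
The duplication formula $y!\,\Gamma(y+\frac12)=\sqrt\pi\,(2y)!/4^y$ gives
\begin{equation}\label{eq:heat}
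\sum_{y\ge0}\frac{W_s(y)W_t(y)}{J(y)}=\frac{\rme^{-(s^2+t^2)/4}}{\sqrt\pi}\cosh\frac{st}2=\phi_2(s-t)+\phi_2(s+t).
\end{equation}
By Stirling's formula, $W_{t_y}(y)\asymp J(y)\asymp t_{y+1}-t_y$. Moreover, $W_s(y)=W_{t_y}(y)\rme^{-\sfD(W_{t_y}\|W_s)}$ and
\begin{equation}\label{eq:KL}
(\sqrt a-\sqrt b)^2\le\sfD(\mathcal P(a)\|\mathcal P(b))\le(a-b)^2/b .
\end{equation}
Therefore,
\begin{equation}\label{eq:W}
W_s(y)\lesssim J(y)\rme^{-(s-t_y)^2/4}\quad(s\ge0),\qquad W_s(y)\gtrsim J(y)\rme^{-(1+|s-t_y|)^4}\quad(s\ge1).
\end{equation}

\paragraph{The Digamma Reference} Let $\psi$ be the digamma function, and set
\[
q_0(y)=\sqrt{2\pi\rme}\;\frac{\rme^{y\psi(y+1)-y-1}}{y!},\qquad \rho=q_0/J .
\]
Up to normalization and the value at $y=0$, these are the digamma weights of Cheraghchi \cite{Ch}, which Cheraghchi and Ribeiro \cite{CR} applied to the Poisson channel. Comparison with an explicit reference output is also used in \cite{FanP}.

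\begin{lemma}\label{lem:ref} Let $E_n(x)=\int_1^\infty\rme^{-xv}v^{-n}{\rm d}v$.
\begin{enumerate}
\item[(a)] For $s>0$, we have $\sum_yW_s(y)\log\frac{q_0(y)}{\sqrt{2\pi\rme}\,W_s(y)}=-E_2(s^2/4)$.
\item[(b)] There are bounded integrable functions $w_\pm$ with $\rho(y)^{\pm1}=1+\int_0^\infty\rme^{-yv}w_\pm(v)\,{\rm d}v$. In particular, $\rho\asymp1$.
\item[(c)] We have $q_0(y)=\int_0^\infty W_s(y)\sigma(s)\,{\rm d}s$, where $\sigma$ is analytic in $|\arg z|<\pi/4$ and real on $(0,\infty)$. Moreover, $\sigma-1\in L^1(0,\infty)$ and $|\sigma(z)-1|\l�esssim1/\Re(z^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:ref}.\end{proof}

\paragraph{The First-Order Laws} We use the following results, in Section~\ref{sec:nondeg} only. Our argument thus builds on the leading term and is not an independent proof of it.

\begin{theorem}[{\cite[Thm.~1.9]{FanP}; \cite[Thm.~1.2, Lemma~3.1]{FanG}}]\label{thm:known}
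Fix $0<\delta<1/4$. Consider either the Poisson channel in the coordinate $s$, or the unit-variance Gaussian channel with inputs in $[0,L]$. As $L\to\infty$, the number of mass points of the optimal input in $[\delta L,2\delta L]$ is
\begin{equation}\label{eq:known}
\frac{1+o(1)}{2\pi}\int_{\delta L}^{2\delta L}\Big(\frac{3\pi s}2\Big)^{1/3}{\rm d}s .
\end{equation}
In the Gaussian case, let $\mu^G$ be the optimal input multiplied by the exponential of its output differential entropy, and let $f^G=\phi_1*\mu^G$. Then $\phi_1*\log f^G$ is nonnegative on $[0,L]$ and vanishes on $\supp(\mu^G)$. Uniformly in $L\ge2$, unit intervals have bounded $\mu^G$-mass, $|\log f^G(s)|\lesssim1+\operatorname{dist}(s,[0,L])^2$, and $|f^G(s)-1|\lesssim\rme^{-c\,d(s)^{2/3}}$.
\end{theorem}

\paragraph{Amplitude and Phase} Let $U$ be the slack in the optimality inequality. We construct an exact factorization $U=2M(1-\cos\theta)$ in which the mass points are the solutions of $\theta\in2\pi\mathbb Z$. The amplitude $M$ is analytic because the double zeros of $U$ cancel the poles of two Cauchy transforms. This kind of pole cancellation is familiar from the loop equations of discrete ensembles \cite{BGG}.

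After rescaling, $M$ is nearly periodic in the imaginary direction, and this leads to $(2\theta'^2-1)\theta''\approx\pm\pi$. The leading part of this equation is the half-period phase shift found by Li \cite{Li} for the Gaussian channel. A related quantization of slopes appears in \cite{FanG}. The term $-1$ and the integrable error bound give the new terms of the expansion.

\section{Main Results}\label{sec:main}

Let $x_1<\dots<x_N$ be the mass points of $P_{X^\star}$. Put $s_j=2\sqrt{x_j+\lambda}$, $d_j=d(s_j)$, and
\begin{equation}
\kappa(d)=\Big(\frac{3\pi d}2\Big)^{1/3}+\frac12\Big(\frac{3\pi d}2\Big)^{-1/3}.
\end{equation}

\begin{theorem}\label{thm:main} For every fixed $\lambda\ge0$, the following hold as $\sfA\to\infty$.
\begin{itemize}
\item \emph{The Size of the Support:} There is a constant $a_3(\lambda)$ such that
\begin{equation}\label{eq:size}
|\supp(P_{X^\star})|=\Big(\frac{81}{128\pi^2}\Big)^{1/3}\sfA^{2/3}+\Big(\frac{9}{32\pi^4}\Big)^{1/3}\sfA^{1/3}+a_3(\lambda)\,\sfA^{1/6}+o(\sfA^{1/6}).
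\end{equation}
\item \emph{The Location of the Points:} Uniformly for $0\le s\le L$,
\begin{equation}\label{eq:count}
|\{j:s_j\le s\}|=\frac1{2\pi}\int_0^s\kappa(d(t))\,{\rm d}t+O(1+s^{1/3}).
\end{equation}
\item \emph{Individual Gaps and Probabilities:} There is a constant $d_\star$ such that, uniformly over all $j$ with $d_j\ge d_\star$ and $|s_j-L/2|\ge L^{1/3}\log^4L$,
\begin{equation}\label{eq:local}
s_{j+1}-s_j=\frac{2\pi}{\kappa(d_j)}\big(1+O(d_j^{-1})\big),\qquad
P_{X^\star}(x_j)=\frac{2\pi}{L\,\kappa(d_j)}\big(1+O(d_j^{-1})\big).
\end{equation}
\end{itemize}
\end{theorem}

We comment on the statement before proving it in Section~\ref{sec:proofs}.

\subsection{On the Coefficients in \eqref{eq:size}}

The first two coefficients are approximately $0.4002$ and $0.1424$, and neither depends on $\lambda$. In particular, the error in the counting law of \cite{FanP} has exact order $\sfA^{1/3}$. The third coefficient is
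\begin{equation}\label{eq:a3}
a_3(\lambda)=\Big(\frac3{16\pi^2}\Big)^{1/3}(\gamma_\lambda+\gamma_G).
\end{equation}
Here $\gamma_\lambda$ comes from the lower endpoint, while $\gamma_G$ comes from the upper endpoint and does not depend on $\lambda$. Both are defined by the limits in \eqref{eq:gamma}. We prove that these limits exist but do not evaluate them.

\subsection{On the Local Formulas in \eqref{eq:local}}

The formulas hold point by point, rather than on average, and they extend to bounded depth. When $d_j\asymp L$, the relative error is $O(\sfA^{-1/2})$ and the probabilities have order $\sfA^{-2/3}$. For comparison, \cite{DBS} gives the upper bound $O(\sfA^{-1/2})$ on the probabilities. By \eqref{eq:count}, the excluded central window contains $O(\sfA^{1/3}\log^4\sfA)$ points.

\section{Proof of the Main Result}\label{sec:proofs}

We work from the optimality conditions of \cite{Shamai}.

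\begin{lemma}\label{lem:KKT} Let $P_{Y^\star}$ be the optimal output. The function $U(s)=C(\sfA)-\sfD(W_s\|P_{Y^\star})$ is nonnegative on $[2\sqrt\lambda,L]$ and vanishes at every $s_j$. Hence $U'(s_j)=0$ at the interior mass points.
\end{lemma}

As in \cite{FanG,Li,FanP}, we absorb the capacity into the total mass. Define
\[
\mu=\sqrt{2\pi\rme}\,\rme^{C(\sfA)}\sum_jP_{X^\star}(x_j)\delta_{s_j},\qquad q=\int W_s\,{\rm d}\mu(s),\qquad g=\frac q{q_0}-1,\qquad u=\log(1+g).
\]
Let $\nu$ be the sum of the measure $\mu-\sigma\,{\rm d}s$ on $[0,\infty)$ and its mirror image in the origin. Let $V=\phi_2*\nu$, which is an entire function. By \eqref{eq:heat} and Lemma~\ref{lem:ref},
\begin{equation}\label{eq:UV}
V=T(\rho g),\qquad U(z)=Tu(z)-E_2(z^2/4).
\end{equation}
The second formula continues $U$ analytically to $|\arg z|<\pi/4$.

\begin{lemma}\label{lem:apriori} Uniformly in $\sfA$, the following hold.
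\begin{enumerate}
\item[(a)] Unit intervals have bounded $|\nu|$-mass. Consequently, $|V(z)|\lesssim\rme^{(\Im z)^2/4}$.
\item[(b)] We have $|g(y)|\lesssim1$ and $|u(y)|\lesssim(1+(t_y-L)_+)^4$.
\item[(c)] We have $V(s)\to0$ as $d(s)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:apriori}.\end{proof}

\subsection{The Local Frequency}

Convolution with $\phi_2$ damps the frequency $k$ by $\rme^{-k^2}$, so we define a local frequency from the size of $V$. Let $\varphi=(\log^+(1/|V|))^{3/2}\in[0,\infty]$ on $(0,L)$ and $\varphi=0$ elsewhere. This function is lower semicontinuous. Define
\begin{equation}\label{eq:k}
k(s)^3=\min_{t\in\bbR}\{\varphi(t)+3\pi|s-t|\}.
\end{equation}
Then $k^3$ is $3\pi$-Lipschitz and $k(s)^3\le3\pi d(s)$. Also $|V(s)|\le\rme^{-k(s)^2}$ wherever $k(s)>0$. By Lemma~\ref{lem:apriori}(c), $k(s)\to\infty$ as $d(s)\to\infty$.

Call $s$ \emph{tight} if $k(s)^3=\varphi(s)$. The tight points form a closed set, and every minimizer in \eqref{eq:k} is tight.

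Given a \emph{base point} $s_0$ of large depth, we write
\[
k=k(s_0),\qquad\eps=\rme^{-k^2},\qquad z=s_0+k\zeta,\qquad\xi=\Re\zeta,\qquad\eta=\Im z,\qquad F(\zeta)=\eps^{-1}\rme^{ik^2\zeta}V(z).
\]
Since $(1-a)_+^{2/3}\ge1-a$ for $a\ge0$, we have $k(s_0+t)^2\ge k^2-3\pi|t|/k$. Hence
\begin{equation}\label{eq:H}
|V(s_0+t)|\lesssim\rme^{-k^2+3\pi|t|/k},\qquad t\in\bbR .
\end{equation}
The second part of the next lemma is the gap test of \cite[Lemma~3.1]{FanG}, with a test function that gives the sharp constant.

\begin{lemma}\label{lem:strip} Suppose that \eqref{eq:H} holds for some $s_0$ and some $k\ge1$, not necessarily equal to $k(s_0)$. Then
\begin{equation}\label{eq:strip}
|V(z)|\lesssim\eps\,\rme^{k|\eta|+3\pi|\xi|},\qquad|\eta|\le2k .
\end{equation}
Moreover, as $k,s_0\to\infty$, there is a mass point within $(\pi+o(1))/k$ of $s_0$. The same holds for the Gaussian channel, with $\nu=\mu^G-{\rm d}s$.
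\end{lemma}

\begin{proof}
We have $|F|\lesssim\rme^{3\pi|\xi|}$ on $\bbR$ by \eqref{eq:H}, and $|F|\lesssim1$ on $\bbR+2i$ by Lemma~\ref{lem:apriori}(a). The maximum principle for $F(\zeta)\rme^{-(\zeta-\xi_0)^2}$ in $S_1$ gives $|F|\lesssim\rme^{3\pi|\xi_0|}$ on the segment $\xi=\xi_0$. Together with $V=V^\dagger$, this proves \eqref{eq:strip}.

Completing the square gives
\begin{equation}\label{eq:gabor}
\int\rme^{-(t-z)^2/4-i\tau(t-z)}{\rm d}\nu(t)=2\sqrt\pi\,\rme^{-\tau^2}V(z-2i\tau).
\end{equation}
For $z=s_0$ and $|\tau|\le k$, this is $O(\rme^{-(k-|\tau|)^2})$ by \eqref{eq:strip}. Fix $r>\pi$ and $0<a<1$, and let
\[
f(t)=(r^2-t^2)\frac{\cos^2(t/2)}{(\pi^2-t^2)^2}.
\]
This function is integrable, and its Fourier transform is supported in $[-1,1]$. Its integral is positive, because $\int\cos^2(t/2)(\pi^2-t^2)^{-1}{\rm d}t=0$.

Now consider the test function $ak\,f(ak(t-s_0))\rme^{-(t-s_0)^2/4}$. By Fourier inversion, its integral against $\nu$ tends to zero. The absolutely continuous part of $\nu$ contributes $-\int f+o(1)$, so the atoms contribute a positive amount. Thus some atom has $|t-s_0|<r/(ak)$. Let $r\downarrow\pi$ and $a\uparrow1$.
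\end{proof}

We next control the nonlinear term $Q=T(g-u)$, which is nonnegative on the real axis.

\begin{lemma}\label{lem:nonlin} For all $y$, we have $|g(y)|\lesssim\rme^{-k(t_y)^2/2}$. At a base point of large depth, for $|\xi|\le k$ and $|\eta|\le k$,
\begin{equation}\label{eq:Q}
|Q(z)|\lesssim\eps\,\rme^{\eta^2/2+3\pi|\xi|},\qquad|U(z)-V(z)+Q(z)|\lesssim k^{-6}\eps\,\rme^{k|\eta|+3\pi|\xi|}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:UV}, $\rho(y)g(y)/y!$ is the coefficient of $x^y$ in $\rme^xV(2\sqrt x)$. Cauchy's formula on $|x|=y$ and Stirling's formula give, for $y\ge1$,
\begin{equation}\label{eq:cauchy}
|g(y)|\lesssim\int_{|z|=t_y,\ \Re z\ge0}\rme^{-\eta^2/2}|V(z)|\,|{\rm d}z| .
\end{equation}
Take $s_0=t_y$. We may assume that $k$ is large, since $g$ is bounded. As $t_y\gtrsim k^3$, the arc $|\eta|\le2k$ satisfies $|\Re z-t_y|\le1$. By \eqref{eq:strip}, it contributes $O(\eps\int\rme^{k|\eta|-\eta^2/2}{\rm d}\eta)=O(\eps^{1/2})$. By Lemma~\ref{lem:apriori}(a), the rest contributes $O(\eps^{3/4})$. This proves the bound on $g$.

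It follows that
\[
0\le(g-u)(y)\lesssim g(y)^2(1+|u(y)|)\lesssim\eps\,\rme^{3\pi|t_y-s_0|/k}(1+(t_y-L)_+)^4 .
\]
Since $|W_z(y)|=\rme^{\eta^2/2}W_{|z|}(y)$ and $|z|=\Re z+O(1/k)$, the bound on $Q$ follows from \eqref{eq:W}.

Finally, apply Lemma~\ref{lem:ref}(b) to $g=\rho^{-1}\cdot\rho g$. This gives
\[
Tg(z)-V(z)=\int_0^\infty w_-(v)\,\rme^{-z^2(1-\rme^{-v})/4}\,V(z\rme^{-v/2})\,{\rm d}v .
\]
By \eqref{eq:strip}, the integrand is $O\big(\eps\rme^{k|\eta|+3\pi|\xi|}|w_-(v)|\rme^{-s_0^2(1-\rme^{-v})/6}\big)$. The last two factors integrate to $O(s_0^{-2})=O(k^{-6})$. Since $U=Tg-Q-E_2(z^2/4)$ and $|E_2(z^2/4)|\le\rme^{-s_0^2/5}$, the second bound in \eqref{eq:Q} follows.
\end{proof}

\subsection{The Factorization of $U$ and Its Local Limits}

For $\Im z>0$, define
\begin{equation}\label{eq:G}
G(z)=\frac1{2\pi i}\int\frac{\rme^{-(t-z)^2/4}}{t-z}\,{\rm d}\nu(t)=\frac1{\sqrt\pi}\int_0^\infty\rme^{-\tau^2}V(z-2i\tau)\,{\rm d}\tau,
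\end{equation}
where the second form follows by integrating \eqref{eq:gabor} over $\tau>0$.

Fix $D_0>2\sqrt\lambda$ so that $|\sigma-1|\le1/2$ on $\Omega=\{D_0<\Re z<L,\ 2|\Im z|<\Re z\}$. Since $\sigma$ is analytic, $G$ continues meromorphically to $\Omega$. Its only poles are the mass points, with principal parts $\mu(\{s_j\})/(2\pi i(s_j-z))$. Plemelj's formula gives $\Re G=-\sigma/2$ at the other real points, so $G+G^\dagger=-\sigma$. Set
\begin{equation}
\Theta=-\frac G{G^\dagger}=\frac G{G+\sigma},\qquad M=\frac{UGG^\dagger}{\sigma^2}.
\end{equation}
By Lemma~\ref{lem:KKT}, $M$ is analytic in $\Omega$ and nonnegative on its real part. Since $2-\Theta-\Theta^{-1}=\sigma^2/(GG^\dagger)$, we have
\begin{equation}\label{eq:factor}
U=M\,(2-\Theta-\Theta^{-1}).
\end{equation}

On $(D_0,L)$ we have $|\Theta|=1$, so $\Theta=\rme^{i\theta}$ for a real-analytic function $\theta$. From $1-\Theta=\sigma/(G+\sigma)$ we read off that
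\begin{equation}\label{eq:atoms}
\theta(s)\in2\pi\mathbb Z\iff s\text{ is a mass point},\qquad\theta'(s_j)=\frac{2\pi\sigma(s_j)}{\mu(\{s_j\})}>0 .
\end{equation}
In particular, $\theta$ increases by exactly $2\pi$ between consecutive mass points.

At a base point, put $m(\zeta)=M(z)/\eps$. A sequence of pairs $(\sfA,s_0)$ is called \emph{deep} if $d(s_0)\to\infty$.

\begin{lemma}\label{lem:limit} Every deep sequence has a subsequence along which $m\to m_\infty$ in $S_0$ and $F\to F_\infty$ in $S_1$, locally uniformly. Along any such subsequence, the following hold.
\begin{enumerate}
\item[(a)] For real $\xi$, we have $4m_\infty(\xi)\le\liminf\exp\big(k^2-k(s_0+k\xi)^2\big)$.
\item[(b)] The function $m_\infty$ is entire and equals $-F_\infty F_\infty^\#$ in $S_1$. It has the form
\begin{equation}\label{eq:profile}
m_\infty(\zeta)=b_-\rme^{-\pi\zeta}+b_0+b_+\rme^{\pi\zeta},\qquad b_\pm\ge0,\quad b_0\in\bbR,\quad b_0^2\le4b_-b_+ .
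\end{equation}
\item[(c)] If the points $s_0$ are tight, then $m_\infty\not\equiv0$.
\item[(d)] On each compact subset of $S_0$ where $m_\infty\ne0$, we have $|\Theta(z)|\asymp\rme^{-k\eta}$ and $-i\Theta'(z)/\Theta(z)=k+O(1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Compactness.} Let $0<\eta\le k/2$ and $|\xi|\le k$. Split the last integral in \eqref{eq:G} at $\tau=\eta/2$ and $\tau=k+\eta/2$. Use \eqref{eq:strip} on the first two ranges and Lemma~\ref{lem:apriori}(a) on the third. Up to a factor $O(\rme^{3\pi|\xi|})$, the integrand is then bounded on the three ranges by
\begin{equation}\label{eq:three}
\rme^{-k^2+k\eta-2k\tau},\qquad\rme^{-k\eta-(\tau-k)^2},\qquad\rme^{-\tau\eta+\eta^2/4},
\end{equation}
respectively. Consequently,
\begin{equation}\label{eq:Gbound}
|G(z)|\lesssim(1+\eta^{-1})\,\rme^{-k\eta+3\pi|\xi|}.
\end{equation}
By \eqref{eq:strip} and \eqref{eq:Q}, we also have $|U(z)|\lesssim\eps\rme^{k|\eta|+3\pi|\xi|}$. Since $M=-UG(G+\sigma)/\sigma^2$ and $M=M^\dagger$, we obtain
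\[
|M(z)|\lesssim\eps\,(1+|\eta|^{-1})^2\rme^{9\pi|\xi|},\qquad0<|\eta|\le k/2 .
\]
For real $s$, apply the maximum principle to $((z-s)^2-1)^2M(z)$ on the square with corners $s\pm1\pm i$. This removes the factor $(1+|\eta|^{-1})^2$. Thus $|m|\lesssim\rme^{9\pi|\xi|}$ in $S_0$ for $|\xi|\le k-1$. Since also $|F|\lesssim\rme^{3\pi|\xi|}$ in $S_1$, Montel's theorem gives the subsequence.

\emph{Proof of (a).} By Lemma~\ref{lem:strip} and \eqref{eq:atoms}, there is a real point within $O(1/k)$ of $s_0+k\xi$ at which $\Theta=-1$. At that point, \eqref{eq:Q} and $Q\ge0$ give $4M=U\le V+o(\eps)$. Now use $|V(s)|\le\rme^{-k(s)^2}$.

\emph{Proof of (b).} From $V=V^\dagger$ we have $V(z)=\eps\rme^{ik^2\zeta}F^\dagger(\zeta)$. Substituting this and $\tau=k+v$ into \eqref{eq:G} gives
\begin{equation}\label{eq:saddle}
\rme^{-ik^2\zeta}G(z)=\frac1{\sqrt\pi}\int_{-k}^\infty\rme^{-v^2}F^\#\Big(\zeta-\frac{2iv}k\Big){\rm d}v .
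\end{equation}
On compact subsets of $S_0\cap S_1$, the range $|v|\ge\sqrt k-1$ contributes $O(\rme^{-k/2})$, by \eqref{eq:three}. Hence $\rme^{-ik^2\zeta}G\to F_\infty^\#$ there. By \eqref{eq:Q}, also $\eps^{-1}\rme^{ik^2\zeta}U\to F_\infty$. Therefore $m_\infty=-F_\infty F_\infty^\#$ in $S_0\cap S_1$, and this identity continues $m_\infty$ to $S_0\cup S_1$.

We now have $m_\infty\ge0$ on $\bbR$ and $m_\infty=-|F_\infty|^2\le0$ on $\bbR+i$. By reflection in these two lines, $m_\infty$ is entire with period $2i$. It is $O(\rme^{9\pi|\xi|})$, so it is a finite sum $\sum_nb_n\rme^{n\pi\zeta}$ with real coefficients.

By (a) and the Lipschitz bound on $k^3$, we have $4m_\infty(\xi)\le\rme^{2\pi|\xi|}$. So only $|n|\le2$ can occur. A nonzero $b_2$ or $b_{-2}$ would give $m_\infty$ the same strict sign at one end of both lines, which is impossible. The sign conditions then say that $|b_0|\le b_{-1}\rme^{-\pi\xi}+b_1\rme^{\pi\xi}$ for all $\xi$. This is \eqref{eq:profile}.

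\emph{Proof of (c).} Suppose that $m_\infty\equiv0$. Then $F_\infty\equiv0$ by (b). For $|t_y-s_0|\le k$, the arc $|\eta|\le2k$ in \eqref{eq:cauchy} contributes
\[
O\Big(\eps^{1/2}\int_0^{2k}\rme^{-(\eta-k)^2/2}|F|\,{\rm d}\eta\Big)=o(\eps^{1/2}).
\]
So $g(y)=o(\eps^{1/2})$ uniformly for these $y$, and the proof of Lemma~\ref{lem:nonlin} gives $Q(s_0)=o(\eps)$. Also $0\le U(s_0)\le4M(s_0)=o(\eps)$. By \eqref{eq:Q}, $V(s_0)=o(\eps)$. But $|V(s_0)|=\eps$ at a tight point.

\emph{Proof of (d).} Near the compact set, \eqref{eq:factor} gives $|\Theta+\Theta^{-1}|\lesssim\rme^{k|\eta|}$. Hence $\Theta$ has no zeros or poles there, and $\big|\log|\Theta|\big|\le k|\eta|+O(1)$. For $\eta\ge1$, \eqref{eq:Gbound} gives $|\Theta|\lesssim\rme^{-k\eta}$.

The harmonic function $\log|\Theta|+k\eta$ is odd in $\eta$. It is therefore $O(1)$ for $|\eta|\ge1$ and $O(k)$ for $|\eta|\le1$. Averaging over discs of radius $ck$ in the $z$-plane shows that it is $O(1)$ throughout. Its gradient is then $O(1/k)$.
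\end{proof}

\subsection{Nonvanishing of the Local Limits}\label{sec:nondeg}

We first recover a stretched-exponential decay bound of the type proved in \cite[Thm.~1.8]{FanP}.

\begin{lemma}\label{lem:decay} We have $k(s)^3\ge d(s)-O(1)$. Consequently, $|g(y)|\lesssim\rme^{-c\,d(t_y)^{2/3}}$, and $\mu$ has total mass $L+O(1)$.
\end{lemma}

\begin{proof}
Let $s_0$ minimize $\varphi-d$ on $\bbR$. Then $\varphi(t)\ge\varphi(s_0)-|t-s_0|$ for all $t$. So $s_0$ is tight and $k(t)^3\ge k(s_0)^3-|t-s_0|$.

Suppose that $d(s_0)\to\infty$ along a sequence. Then Lemma~\ref{lem:limit}(a) gives $4m_\infty(\xi)\le\rme^{2|\xi|/3}$. By \eqref{eq:profile}, $m_\infty\equiv0$, contrary to Lemma~\ref{lem:limit}(c). Hence $d(s_0)$ is bounded, and $\varphi\ge d-O(1)$. The same bound for $k^3$ follows from \eqref{eq:k}, and the bound on $g$ from Lemma~\ref{lem:nonlin}.

Finally, by \eqref{eq:W} and $\rho(y)=1+O(1/(1+y))$,
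\[
\sum_yq(y)=\sum_{t_y\le L}J(y)\rho(y)(1+g(y))+O(1)=L+O(1).\qedhere
\]
\end{proof}

Boundary equilibria are studied in \cite{FanG,FanP}. We prove the version that we need. Let $V^G=\phi_2*\mu^G-1$ for the Gaussian channel on $[0,L]$.

\begin{lemma}\label{lem:wall} As $\sfA\to\infty$, the measures $\nu$ and $\nu(L-\cdot)$ converge vaguely to limits $\nu_-$ and $\nu_+$. The limit $\nu_+$ does not depend on $\lambda$. With $V_\pm=\phi_2*\nu_\pm$,
\begin{equation}\label{eq:wall}
|V(s)-V_-(s)|+|V^G(s)-V_+(s)|\lesssim\rme^{-cL^{2/3}},\qquad0\le s\le L/4 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:wall} for arbitrary subsequential limits. Indeed, \eqref{eq:wall} determines the entire functions $V_\pm$, and these determine $\nu_\pm$.

\emph{Lower endpoint.} Let hats denote the objects for an amplitude $\hat\sfA\ge\sfA$, and let $\chi$ be the indicator of $(-\infty,L/2]$. By Lemma~\ref{lem:KKT} and \eqref{eq:UV},
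\[
0\ge\int\chi\,(U-\hat U)\,{\rm d}(\mu-\hat\mu)=\sum_y(u-\hat u)(y)\int\chi(s)W_s(y)\,{\rm d}(\mu-\hat\mu)(s).
\]
By \eqref{eq:W}, the inner integral is $\chi(t_y)(q-\hat q)(y)+O\big(J(y)\rme^{-(t_y-L/2)^2/8}\big)$. To sum the errors, bound $u$ and $\hat u$ by Lemma~\ref{lem:decay} when $|t_y-L/2|\le L/4$, and by Lemma~\ref{lem:apriori}(b) otherwise. Since $g$ and $\hat g$ are bounded, we get
\[
\sum_{t_y\le L/2}J\,(g-\hat g)^2\lesssim\sum_{t_y\le L/2}(u-\hat u)(q-\hat q)\lesssim\rme^{-cL^{2/3}}.
\]
By \eqref{eq:UV}, \eqref{eq:W}, and the Cauchy--Schwarz inequality, $|V-\hat V|\lesssim\rme^{-cL^{2/3}}$ on $[0,L/4]$. Now let $\hat\sfA\to\infty$.

\emph{Upper endpoint.} Let $\mu(L-\cdot)\to\mu_+$ along a subsequence. Then $\nu_+=\mu_+-{\rm d}s$. Put $f_+=\phi_1*\mu_+$. As $y\to\infty$ with $s-t_y$ bounded, Stirling's formula gives $W_s(y)/J(y)=\phi_1(s-t_y)+o(1)$ and $J(y)\sim t_{y+1}-t_y$.

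The bounds \eqref{eq:W} and Lemma~\ref{lem:apriori} justify dominated convergence. Hence $1+g(y)\to f_+(s)$ whenever $L-t_y\to s$, and $U(L-\cdot)\to\phi_1*\log f_+$ locally uniformly. So $\phi_1*\log f_+$ is nonnegative on $[0,\infty)$ and vanishes on $\supp(\mu_+)$. The limit also inherits the bounds $f_+\lesssim1$ and $|\log f_+(s)|\lesssim(1+|s|)^4$, as well as $|f_+(s)-1|\lesssim\rme^{-cs^{2/3}}$ for $s\ge0$.

These are the properties used at the lower endpoint, and Theorem~\ref{thm:known} supplies them for $\mu^G$. The same computation for the pair $(\mu^G,\mu_+)$, with $\phi_1$ in place of $W$, gives
\[
\int_{-\infty}^{L/2}(f^G-f_+)^2\lesssim\int|\log f^G-\log f_+|(t)\,\rme^{-(t-L/2)^2/8}{\rm d}t\lesssim\rme^{-cL^{2/3}}.
\]
Since $V^G-V_+=\phi_1*(f^G-f_+)$, this proves \eqref{eq:wall}.
\end{proof}

\begin{lemma}\label{lem:nonzero} For every deep sequence, the limit $m_\infty$ in Lemma~\ref{lem:limit} is not identically zero.
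\end{lemma}

\begin{proof}
\emph{Step 1: tight points near the endpoints.} We claim that for every $D$ there is a $D'$ such that, for all large $\sfA$, both $[D,D']$ and $[L-D',L-D]$ contain tight points.

Suppose not. Then, for one of the two ends and some $\sfA_n\to\infty$, no point at distance between $D$ and $n$ from that end is tight. Since minimizers in \eqref{eq:k} are tight, $k^3\ge3\pi\min(s-D,n-s)$ at distance $s$ from that end. Letting $n\to\infty$, we find that one of $V_\pm$ satisfies
\[
|V_\pm(s)|\le\exp\big(-(3\pi(s-D))^{2/3}\big),\qquad s>D .
\]
Fix $\delta>0$ small in terms of the constant $c$ in \eqref{eq:wall}. For all large $L$, the corresponding function $V$ or $V^G$ is then $O\big(\exp(-(3\pi(s-D)_+)^{2/3})\big)$ for $s\le4\delta L$. It is also bounded on $\bbR$. So it satisfies \eqref{eq:H} at every $s_0\in[\delta L,2\delta L]$, with $k^3=3\pi(s_0-D)$.

By Lemma~\ref{lem:strip}, the gaps near such an $s_0$ are at most $(2\pi+o(1))(3\pi s_0)^{-1/3}$. The number of mass points in $[\delta L,2\delta L]$ is then at least $2^{1/3}-o(1)$ times \eqref{eq:known}. This contradicts Theorem~\ref{thm:known}.

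\emph{Step 2: intervals without tight points are short.} Let $(s',s'')$ be a component of the set of nontight points. On it,
\[
k(s)^3=\min\{k(s')^3+3\pi(s-s'),\ k(s'')^3+3\pi(s''-s)\}.
\]
We claim that there are $D$ and $R$ such that $s''-s'\le R\min\{k(s'),k(s'')\}$ whenever both endpoints have depth at least $D$.

Otherwise, take a sequence of counterexamples with $D,R\to\infty$. Assume that $k(s')\le k(s'')$, the other case being symmetric. The first expression is the minimum on the left half of the interval. Lemma~\ref{lem:limit}(a) at the base point $s'$ therefore gives $4m_\infty(\xi)\le\rme^{-2\pi\xi}$ for all $\xi>0$. By \eqref{eq:profile}, $m_\infty\equiv0$, which contradicts Lemma~\ref{lem:limit}(c).

\emph{Step 3.} By Step~1, the base points of a deep sequence eventually lie between two tight points of depth at least $D$. By Step~2, each lies within $O(k)$ of a tight point. Moving the base point by $O(k)$ changes $k^2$ by $O(1)$. It thus changes $m_\infty$ only by a real translation and a positive factor, and Lemma~\ref{lem:limit}(c) applies.
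\end{proof}

\subsection{The Differential Equation for the Phase}

We first locate the region where each exponential in \eqref{eq:profile} dominates. At a base point $s$, let $b_-\rme^{-\pi\zeta}+b_0+b_+\rme^{\pi\zeta}$ interpolate $m$ at $\zeta=-1,0,1$, and put $r(s)=b_+/(b_-+b_+)$. By Lemmas~\ref{lem:limit} and~\ref{lem:nonzero}, as $d(s)\to\infty$ we have $b_-+b_+\asymp1$ and $-o(1)\le r(s)\le1+o(1)$. Moreover, uniformly for bounded $\xi$,
\begin{equation}\label{eq:r}
r(s+k(s)\xi)=\frac{r(s)\rme^{2\pi\xi}}{1-r(s)+r(s)\rme^{2\pi\xi}}+o(1).
\end{equation}

Say that $s$ has \emph{type} $+1$ if $r(s)\le10^{-5}$, and type $-1$ if $r(s)\ge1-10^{-5}$. Fix a large $D$. By \eqref{eq:r}, if $d(s)\ge D$ and $s$ is not of type $+1$, then all of $[s+4k(s),s+9k(s)]$ has type $-1$. Iterating this, we obtain a point $s_*\in[D,L-D]$ such that
\begin{equation}\label{eq:types}
[D,s_*)\text{ has type }+1,\qquad[s_*+5k(s_*),L-D]\text{ has type }-1 .
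\end{equation}

Along a deep sequence of type $n\in\{\pm1\}$, \eqref{eq:profile} gives
\begin{equation}\label{eq:pure}
m_\infty(\zeta)=b\,\rme^{-n\pi\zeta}(1+e(\zeta)),\qquad b>0,\qquad|e(\zeta)|\le\tfrac12\ \text{ for }|\xi|\le1 .
\end{equation}
So neither $m_\infty$ nor $F_\infty$ vanishes for $|\xi|\le1$. By Lemma~\ref{lem:limit} and compactness, the following bounds hold at all base points of type $\pm1$ and large depth. They are valid for $|\xi|\le1$, on closed substrips:
\begin{equation}\label{eq:twosided}
|m|\asymp1\ \text{ and }\ |\Theta|\asymp\rme^{-k\eta}\ \text{ in }S_0,\qquad|F|\asymp1\ \text{ in }S_1,\qquad\theta'(s_0)=k+O(1/k).
\end{equation}

For the rest of this subsection, let $\Lambda=\log^2k$, and let $\tO(\delta)$ mean $O(\delta)$ times a fixed power of $\log k$. A statement ``in $S_j$'' is meant on any fixed closed substrip, for $|\xi|\le c\Lambda$ and large $k$. The constant $c$ is decreased finitely many times. Such bounds on analytic functions may be differentiated, by Cauchy's estimates.

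\begin{lemma}\label{lem:linear} Let $k^{-4}\le\delta\le1$. Let $\vartheta$ and $\ell$ be analytic in $S_0$ and real on $\bbR$, let $H$ be analytic in $S_1$, and suppose that all three are $\tO(1)$. Let $\Pi$ be a polynomial of degree at most two with bounded coefficients, whose coefficient of $\zeta^2$ is real. Suppose that
\[
i\vartheta=H+\tO(\delta),\qquad\ell=H+H^\#+\Pi+\tO(\delta)\qquad\text{in }S_0\cap S_1 .
\]
Then $\vartheta=\vartheta_0+\tO(\delta)$ in $S_0$ and $H=i\vartheta_0+\tO(\delta)$ in $S_1$, where $\vartheta_0$ is a real polynomial with $2\vartheta_0''=-\Im\Pi$ on $\bbR$.
\end{lemma}

\begin{proof}
We begin with a claim. Let $p=p^\dagger$ be analytic in $S_0$ and let $\tilde p$ be analytic in $S_1$, both $\tO(1)$. Suppose that $p-\tilde p=\tO(\delta)$ in $S_0\cap S_1$ and $\tilde p-\tilde p^\#=\tO(\delta)$ in $S_1$. Then $p$ and $\tilde p$ equal one real constant up to $\tO(\delta)$.

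To prove it, write $\upsilon=\Im\zeta$. Take a smooth function $\chi(\upsilon)$ equal to $1$ for $\upsilon\le1/8$ and to $0$ for $\upsilon\ge3/8$. On the rectangle $|\xi|\le c\Lambda$, $0\le\upsilon\le1$, consider
\[
f=\chi\Im p+(1-\chi)\Im\tilde p .
\]
Its Laplacian is $\tO(\delta)$. It is $\tO(\delta)$ on the horizontal sides and $\tO(1)$ on the vertical sides. By the maximum principle,
\[
|f|\le\tO(\delta)(2-\upsilon^2)+\tO(1)\,\rme^{-c\Lambda}\cosh\xi\cos\upsilon .
\]
This is $\tO(\delta)$ for $|\xi|\le c\Lambda/2$. The two reflection symmetries then give $\Im p=\tO(\delta)$ in $S_0$ and $\Im\tilde p=\tO(\delta)$ in $S_1$. Hence $p'$ and $\tilde p'$ are $\tO(\delta)$, and the claim follows by integration.

Now take any real polynomial $\vartheta_0$ with bounded coefficients and $2\vartheta_0''=-\Im\Pi$ on $\bbR$. Its degree is at most three, so $\Re\vartheta_0(\xi-2i)=\vartheta_0(\xi)-2\vartheta_0''(\xi)$. Hence $\ell_0=i\vartheta_0+(i\vartheta_0)^\#+\Pi$ is real on $\bbR$. Subtracting $(\vartheta_0,\ell_0,i\vartheta_0)$ from $(\vartheta,\ell,H)$, we may assume that $\Pi=0$.

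The claim for the pair $(\ell,H+H^\#)$ gives $H+H^\#=p_0+\tO(\delta)$ with $p_0$ real. The claim then applies to the pair $(\vartheta+p_0\zeta/2,\,-iH+p_0\zeta/2)$. So $\vartheta$ and $-iH$ equal one real affine function up to $\tO(\delta)$. We absorb this function into $\vartheta_0$.
\end{proof}

\begin{lemma}\label{lem:ode} Suppose that $s_0$ has large depth and that all points within $k\Lambda$ of $s_0$ have type $n\in\{\pm1\}$. Then
\begin{equation}\label{eq:ode}
\big(2\theta'(s_0)^2-1\big)\,\theta''(s_0)=n\pi+\tO(k^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
For $s=s_0+k\xi$ with $|\xi|\le\Lambda$, we have $k(s)=k+O(\Lambda/k)$. Apply \eqref{eq:twosided} at each such base point $s$. It shows that $\log|m|$ and $\log|\rme^{-ik^2\zeta}\Theta|$ are $O(\Lambda)$ in $S_0$, and that $\log|F|$ is $O(\Lambda)$ in $S_1$. We may therefore write
\[
m=\rme^\ell,\qquad\rme^{-ik^2\zeta}\Theta=\rme^{i\vartheta},\qquad F^\#=\rme^h .
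\]
Here $\ell$, $\vartheta$, and $h$ are analytic and $\tO(1)$. The first two are real on $\bbR$, and we take $|\vartheta(0)|\le\pi$. With $\omega=\vartheta'(0)$,
\begin{equation}\label{eq:scale}
\theta'(s_0)=k+\omega/k,\qquad\theta''(s_0)=\vartheta''(0)/k^2,
\end{equation}
and $\omega=O(1)$ by \eqref{eq:twosided}.

Next use \eqref{eq:Q}, \eqref{eq:three}, and \eqref{eq:twosided} at the base point $\Re z$. In $S_0\cap S_1$ they give $U=V(1+O(k^{-6}))$ and $\Theta=G(1+O(k^{-6}))$. They also show that restricting \eqref{eq:saddle} to $|v|\le\sqrt k$ causes a relative error $O(k^{-6})$.

On this range, expand $F^\#(\zeta-2iv/k)/F^\#(\zeta)$ to third order in $v/k$. The remainder is $\tO(v^4/k^4)$, the odd terms integrate to zero, and $\pi^{-1/2}\int v^2\rme^{-v^2}{\rm d}v=1/2$. For a suitable branch of $h$, we obtain
\begin{equation}\label{eq:rel1}
i\vartheta=h-k^{-2}(h''+h'^2)+\tO(k^{-4})\qquad\text{in }S_0\cap S_1 .
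\end{equation}
By \eqref{eq:factor}, $M=-U\Theta/(1-\Theta)^2$, so $m=-F\rme^{i\vartheta}(1+O(k^{-6}))$. Therefore, for some odd integer $n'$,
\begin{equation}\label{eq:rel2}
\ell=i\vartheta+h^\#-in'\pi+O(k^{-6})\qquad\text{in }S_0\cap S_1 .
\end{equation}

To identify $n'$, pass to the limit along a deep sequence in the region $|\xi|<1$. There $h_\infty+h_\infty^\#-in'\pi$ is the continuation of the real logarithm of $m_\infty$. At $\zeta=i$, its imaginary part is $-n'\pi$. By \eqref{eq:pure}, this is within $\pi/2$ of $-n\pi$. Thus $n'=n$ at large depth.

Apply Lemma~\ref{lem:linear} with $H=h$, $\Pi=-in\pi$, and $\delta=k^{-2}$. It gives $h'=i(n\pi\zeta/2+\omega)+\tO(k^{-2})$ in $S_1$. Hence
\[
h''+h'^2=B+\tO(k^{-2}),\qquad B(\zeta)=\frac{in\pi}2-\Big(\frac{n\pi\zeta}2+\omega\Big)^2 .
\]
By \eqref{eq:rel1} and \eqref{eq:rel2}, Lemma~\ref{lem:linear} now applies again, with
\[
H=h-k^{-2}B,\qquad\Pi=-in\pi+k^{-2}B^\#,\qquad\delta=k^{-4}.
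\]
We have $B^\#(0)=-in\pi/2-(\omega-in\pi)^2$, whose imaginary part is $n\pi(2\omega-\frac12)$. Therefore
\[
2\vartheta''(0)=n\pi\Big(1-\frac{2\omega-\frac12}{k^2}\Big)+\tO(k^{-4}).
\]
On the other hand, \eqref{eq:scale} gives
\[
2\theta'(s_0)^2-1=2k^2\Big(1+\frac{2\omega-\frac12}{k^2}+O(k^{-4})\Big).
\]
Multiplying the two expressions and using \eqref{eq:scale} proves \eqref{eq:ode}.
\end{proof}

\subsection{Proof of the Local Formulas in \eqref{eq:local}}

Let $\Delta=L^{1/3}\log^3L$, $I_-=[2D,s_*-\Delta]$, and $I_+=[s_*+\Delta,L-2D]$. Define
\[
\gamma(s)=\frac1\pi\Big(\frac23\theta'(s)^3-\theta'(s)\Big)-\begin{cases}s,&s\in I_-,\\L-s,&s\in I_+.\end{cases}
\]
By \eqref{eq:types}, Lemma~\ref{lem:ode} applies throughout $I_\pm$. Since $k^3\asymp d$ by Lemma~\ref{lem:decay}, it gives
\begin{equation}\label{eq:gammaprime}
\gamma'(s)=O\big(d(s)^{-5/4}\big).
\end{equation}
This bound is integrable. Also $\gamma$ is bounded at $2D$ and $L-2D$, by \eqref{eq:twosided}. Hence $\gamma=O(1)$ on $I_\pm$.

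It follows that $k^3=\frac{3\pi}2s+O(L^{1/3})$ on $I_-$ and $k^3=\frac{3\pi}2(L-s)+O(L^{1/3})$ on $I_+$. The function $k^3$ is Lipschitz and vanishes at $0$ and $L$. So, even if one of $I_\pm$ is empty, $k(s_*)^3$ equals both $\frac{3\pi}2s_*+O(\Delta)$ and $\frac{3\pi}2(L-s_*)+O(\Delta)$. Therefore
\[
s_*=L/2+O(\Delta).
\]

Let $I_0=\{s:|s-L/2|\le\frac12L^{1/3}\log^4L\}$. A direct computation gives $\frac23\kappa(d)^3-\kappa(d)=\pi d+\frac1{18\pi d}$. Comparing this with the definition of $\gamma$, we obtain
\begin{equation}\label{eq:theta}
\theta'(s)=\kappa(d(s))+\kappa'(d(s))\,\gamma(s)+O\big(d(s)^{-5/3}\big),\qquad d(s)\ge2D,\ s\notin I_0 .
\end{equation}
In particular, $\theta'=\kappa(d)(1+O(1/d))$ on this set.

The formula for the gaps now follows from $\theta(s_{j+1})-\theta(s_j)=2\pi$. The formula for the probabilities follows from \eqref{eq:atoms}, the bound $\sigma(s_j)=1+O(d_j^{-2})$, and the total mass in Lemma~\ref{lem:decay}.

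\subsection{Proof of the Counting Formulas in \eqref{eq:size} and \eqref{eq:count}}

By \eqref{eq:atoms}, the number of mass points in a subinterval of $[2D,L-2D]$ is the increment of $\theta/2\pi$, up to an error of at most one. It remains to treat the boundary layers, the central window, and the limit of $\gamma$.

\emph{The boundary layers.} By \eqref{eq:UV} and Lemma~\ref{lem:apriori}(b), as $\sfA\to\infty$ the functions $U(z)$ are locally uniformly bounded in $|\arg z|<\pi/4$. Likewise, the functions $U(L-z)$ are locally uniformly bounded in $\mathbb C$. No subsequential limit vanishes identically. Indeed, by \eqref{eq:twosided}, $U=4M\gtrsim1$ at some point of depth in $[2D,2D+1]$ on each side.

By Hurwitz's theorem, $U$ has boundedly many zeros in $[L-2D,L]$ and in any fixed compact subset of $(0,\infty)$. If $\lambda=0$, then at most one $s_j$ lies in $(0,2)$, by \cite{MRR}. Thus only $O(1)$ mass points have depth at most $2D$.

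\emph{The central window.} On $I_0$, the Lipschitz bound gives $k(s)=\kappa(d(s))+O(L^{-1/3}\log^4L)$. By \eqref{eq:types} and \eqref{eq:twosided}, $\theta'=k(s)+O(L^{-1/3})$ on $I_0$, except possibly on $[s_*,s_*+5k(s_*)]$.

For this interval, take $s_*$ as the base point and pass to a convergent subsequence. By Lemma~\ref{lem:nonzero}, there is a closed rectangle in $S_0$, symmetric about $\bbR$, which contains $[0,5]$ in its interior and has no zero of $m_\infty$ on its boundary. Let $\zeta_l$ be the zeros of $\Theta$ in the rectangle, listed with multiplicity. The poles of $\Theta$ there are the $\bar\zeta_l$, because $\Theta\Theta^\dagger=1$.

By \eqref{eq:factor}, the $\zeta_l$ are zeros of $m$ of at least the same multiplicity. So they are bounded in number and stay away from the boundary. The function
\[
\rme^{-ik^2\zeta}\,\Theta(z)\prod_l\frac{\zeta-\bar\zeta_l}{\zeta-\zeta_l}
\]
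has no zeros or poles in the rectangle. Its modulus is $\asymp1$ on the boundary, by Lemma~\ref{lem:limit}(d). Its argument therefore varies by $O(1)$ on $[0,5]$. Each factor in the product changes its argument by at most $2\pi$ along $\bbR$. Hence $\theta(s)-k(s_*)s$ oscillates by $O(1)$ on $[s_*,s_*+5k(s_*)]$. Every sequence of amplitudes has such a subsequence, so the bound is uniform.

Altogether, the increment of $\theta$ over any subinterval of $I_0$ is $\int\kappa(d(s))\,{\rm d}s+O(\log^8L)$. Combining this with \eqref{eq:theta} and $\kappa'(d)=O(d^{-2/3})$ proves \eqref{eq:count}.

\emph{The third term.} By Lemma~\ref{lem:wall}, $G(z)$ and $G(L+z)$ converge for $\Im z>0$ as $\sfA\to\infty$. Also $\sigma(L+z)\to1$. By \eqref{eq:twosided} and Vitali's theorem, $\theta'(s)$ and $\theta'(L-s)$ converge for each fixed $s\ge2D$. By \eqref{eq:gammaprime}, the limits
\begin{equation}\label{eq:gamma}
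\gamma_\lambda=\lim_{s\to\infty}\lim_{\sfA\to\infty}\gamma(s),\qquad\gamma_G=\lim_{s\to\infty}\lim_{\sfA\to\infty}\gamma(L-s)
\end{equation}
exist. The second depends only on $\nu_+$, and so not on $\lambda$. Again by \eqref{eq:gammaprime}, as $d(s)\to\infty$ we have $\gamma(s)\to\gamma_\lambda$ on $I_-$ and $\gamma(s)\to\gamma_G$ on $I_+$.

Let $K=(3\pi L/4)^{1/3}$. Then $\int_0^{L/2}\kappa=(K^4+K^2)/(2\pi)$ and $\kappa(L/2)\sim K$. Integrating \eqref{eq:theta}, and adding the boundary layers and the central window, gives
\[
|\supp(P_{X^\star})|=\frac{K^4+K^2}{2\pi^2}+\frac{\gamma_\lambda+\gamma_G}{2\pi}\,K+o(K).
\]
Here $K=(3\pi/2)^{1/3}(\sfA+\lambda)^{1/6}$, and replacing $\sfA+\lambda$ by $\sfA$ changes the explicit terms by $o(1)$. This proves \eqref{eq:size} and \eqref{eq:a3}, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}\label{sec:conclusion}

We have determined the support size of the optimal input of the amplitude-constrained Poisson channel up to $o(\sfA^{1/6})$. We have also found its individual gaps and probabilities away from the endpoints and the center. All of these results follow from the phase equation \eqref{eq:ode}. Some questions remain open:
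\begin{itemize}
\item Do $\gamma_\lambda$ and $\gamma_G$ have closed forms? We have not determined the sign of $a_3(\lambda)$, or whether it can vanish.
\item Is the remainder in \eqref{eq:size} polylogarithmic? The missing ingredient is a rate for the convergence at the upper endpoint in \eqref{eq:gamma}.
\item The leading term is known for Sibson's mutual information of every order in $[1/2,2]$ \cite{FanP}. What is the second term for those orders?
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:ref}}\label{app:ref}

(a) Let $x=s^2/4$ and $Y\sim\mathcal P(x)$. The functions $\bbE[\psi(Y+1)]$ and $\log x+E_1(x)$ agree as $x\to0$. Both have derivative $\bbE[1/(Y+1)]=(1-\rme^{-x})/x$, so they are equal. Using $E_2(x)=\rme^{-x}-xE_1(x)$, we get
\[
\bbE[Y\psi(Y+1)]=x\,\bbE[\psi(Y+2)]=x\log x+xE_1(x)+1-\rme^{-x}=x\log x+1-E_2(x).
\]
The sum in (a) equals $\bbE[Y\psi(Y+1)]-1-x\log x$, which proves the claim.

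(b) For real $y\ge0$,
\[
(\log\rho)''(y)=\sum_{n\ge1}\frac{2n}{(y+n)^3}-\psi'\big(y+\tfrac12\big)=\int_0^\infty\rme^{-yv}v^2w(v)\,{\rm d}v,
\]
where
\[
w(v)=\frac1{4\sinh^2(v/2)}-\frac1{2v\sinh(v/2)}.
\]
The function $w$ tends to $-1/24$ at zero and decays exponentially, so it is bounded and integrable. By Stirling's formula, $\rho(y)\to1$ as $y\to\infty$. Hence $\log\rho(y)=\int_0^\infty\rme^{-yv}w(v)\,{\rm d}v$. Take $w_\pm=\sum_{n\ge1}(\pm w)^{*n}/n!$. This series converges in both $L^1$ and $L^\infty$.

(c) A change of variable gives $\rme^{-yv}J(y)=\int_0^\infty W_s(y)\,\rme^{v/2-s^2(\rme^v-1)/4}\,{\rm d}s$. By (b), we may take
\[
\sigma(z)=1+\int_0^\infty w_+(v)\,\rme^{v/2-z^2(\rme^v-1)/4}\,{\rm d}v .
\]
Bounding $\rme^{v/2}$ by $\rme^v$ gives $|\sigma(z)-1|\le4\|w_+\|_\infty/\Re(z^2)$. Finally,
\[
\int_0^\infty|\sigma-1|\,{\rm d}s\le\sqrt\pi\int_0^\infty|w_+(v)|(1-\rme^{-v})^{-1/2}{\rm d}v<\infty .
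\]

\section{Proof of Lemma~\ref{lem:apriori}}\label{app:apriori}

Parts (a) and (b) adapt the corresponding Gaussian bounds in \cite[Lemma~3.1]{FanG}.

(a) Let $s$ be the leftmost mass point in a unit interval $I$. By \eqref{eq:KL}, $\sfD(W_s\|W_t)\le1$ for $s\le t\le s+1$. Since $q\ge\int_IW_t\,{\rm d}\mu(t)$, Jensen's inequality gives
\[
0=U(s)=\sum_yW_s(y)\log\frac{q(y)}{\sqrt{2\pi\rme}\,W_s(y)}\ge\log\frac{\mu(I)}{\sqrt{2\pi\rme}}-1 .
\]
Together with Lemma~\ref{lem:ref}(c), this bounds $|\nu|(I)$.

(b) By (a) and \eqref{eq:W}, $q\lesssim J$, so $g$ is bounded. For $s\in[2\sqrt\lambda,L]$, Jensen's inequality and \eqref{eq:UV} give $T(q/q_0)(s)\ge\rme^{Tu(s)}\ge1$. By \eqref{eq:heat}, it follows that $\phi_2*\mu(s)\gtrsim1$. In view of (a), $\mu([s-R,s+R])\gtrsim1$ for a fixed $R$.

Use this at the point of $[2\sqrt\lambda+R+1,L]$ nearest to $t_y$. The lower bound in \eqref{eq:W} then gives the bound on $u$.

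(c) Let $\mathcal E(R)=\sum_{|t_y-s_0|\le R}J(y)g(y)^2$, where $R$ is large and $4R\le d(s_0)$. Take a $1/R$-Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ for $|s-s_0|\le R$ and to $0$ for $|s-s_0|\ge2R$. By Lemma~\ref{lem:KKT}, $\int\chi U\,{\rm d}\nu=-\int\chi U\sigma\,{\rm d}s\le0$. By \eqref{eq:UV}, therefore,
\[
\sum_yu(y)\int\chi(s)W_s(y)\,{\rm d}\nu(s)\le O(1/R).
\]
By \eqref{eq:W} and (b), the terms with $|t_y-s_0|>3R$ sum to $O(1/R)$. For the other terms, the integral is $\chi(t_y)q_0(y)g(y)+O(J(y)/R)$. For these terms, $u$ and $g$ also have the same sign and comparable size. The Cauchy--Schwarz inequality now gives
\[
\mathcal E(R)\lesssim\sqrt{\mathcal E(3R)/R}+1/R .
\]
Take $R=d(s_0)/12$ and start from $\mathcal E(9R)\lesssim R$. Two applications of this inequality give $\mathcal E(R)\lesssim R^{-1/2}$. By \eqref{eq:UV} and \eqref{eq:W}, $|V(s_0)|\lesssim R^{-1/4}$.

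\end{document}
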